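# Clustered Regular Networks in the Uniform Connected Ensemble: A Small World at Every Clustering Coefficient below the Maximum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the uniform ensemble of connected $k$-regular networks with a prescribed number of triangles. For every $k\ge3$ and every clustering coefficient $0<c<c_{\max}=1-6/[k(k+1)]$, we prove that almost all such networks are small worlds. The range is optimal: at $c_{\max}$ only a ring is left, and above it the ensemble is empty. We determine the typical structure, the entropy up to $o(N)$, the constant in $l\sim\ln N$, and the percolation thresholds. We also give a configuration model that runs in expected linear time, produces the prescribed number of triangles exactly, and has the same path length and thresholds.

## 1. Introduction

Random network models are used to find out which properties of a network follow from a few measured quantities. The best-known test case is the small-world network, which is connected, highly clustered, and has an average path length $l$ of order $\ln N$ [1]. Fixing every degree at $k$ separates the effect of clustering from that of degree heterogeneity.

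Jeong, Jang and Yu added a triangle-closing step to the configuration model and obtained random regular small-world networks [2]. Their evidence is numerical, and their networks become disconnected when the triangle-closing probability is large.

Solvable clustered models are built from triangles [3], cliques [4] or general communities [5]. In these models the arrangement of the triangles is an input. Different arrangements give different percolation thresholds for the same degree and clustering coefficient [6], so they do not tell us what a typical network with these two values looks like.

Unbiased ensembles, which constrain only the degrees and the number of triangles, avoid this choice [7–9], but they break into cliques. The strongest result is due to van der Hoorn, Lippner and Mossel [10]. They showed that the number of $k$-regular networks with clustering coefficient at least $c$ is

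$$\exp\Big[\frac k2\Big(1-\frac{k-1}{k+1}\,c\Big)N\ln N+O(N)\Big],\tag{1}$$

and that in almost all of them, almost all triangles lie in isolated cliques $K_{k+1}$. Such networks are not small worlds.

It is therefore natural to impose connectedness as well. Bansal, Khandelwal and Meyers proposed a Markov chain simulation for this null model [11], but to our knowledge the ensemble has not been solved. Its extreme case is known. Call $K_{k+1}$ with one edge removed a *bead*. Gentner, Heinrich, Jäger and Rautenbach [12, Theorem 1] proved that a connected $k$-regular network with $k\ge3$ and at least $k+2$ nodes has

$$c\le c_{\max}=1-\frac6{k(k+1)},\tag{2}$$

with equality only for a ring of beads. The ring has $l$ of order $N$.

In this paper we solve the connected ensemble for all $0<c<c_{\max}$. For $k\ge4$, a typical member is a random regular network with beads inserted into its edges, apart from $o(N)$ nodes. For $k=3$, a positive fraction of the nodes of that network are also replaced by triangles. Such networks are instances of the hierarchical configuration model [5]. The main point is that the uniform distribution selects them by itself, with enough control of the exceptional nodes to determine the path length and the percolation thresholds.

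## 2. Model of the uniformly random connected clustered network

Fix $k\ge3$ and let $kN$ be even. Let $\mathcal G$ be the set of connected simple $k$-regular networks on $N$ labelled nodes with exactly $T$ triangles. All of them have clustering coefficient

$$c=\frac{6T}{k(k-1)N}.$$

Throughout, $N\to\infty$ and $c$ tends to a limit in $(0,c_{\max})$. "Whp" means with probability tending to one. The letter $C$ denotes constants independent of $N$, which may change from line to line.

Delete every edge that lies in no triangle. We call the remaining components *modules*. A node of degree $d$ in its module has $k-d$ *stubs*. The three *standard* modules are the single node, the triangle $K_3$ and the bead $B$. A bead has two stubs, one at each end of its missing edge, and it contains

$$t_B=\frac{(k-1)(k-2)(k+3)}6=\frac{(k+1)k(k-1)}6\,c_{\max}$$

triangles.

The densities of the three standard modules will turn out to be

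$$(x_0,x_1,x_2)=\begin{cases}\Big(1-\dfrac c{c_{\max}},\ 0,\ \dfrac c{(k+1)c_{\max}}\Big),&k\ge4,\\[2mm](1-3c+2y,\ c-2y,\ y),&k=3.\end{cases}\tag{3}$$

Put $s=kx_0+3x_1+2x_2$. For $k=3$, $y$ is the unique value for which all three densities are positive and $sx_1^2=4x_2x_0^2$. The fractions of stubs on the three modules are

$$(\theta_0,\theta_1,\theta_2)=(kx_0,\,3x_1,\,2x_2)/s.$$

The generating algorithm is as follows.

1. Set $n_2=\lfloor x_2N\rfloor$, $n_1=T-t_Bn_2$ and $n_0=N-3n_1-(k+1)n_2$.
2. Arrange the nodes at random into $n_0$ single nodes, $n_1$ triangles and $n_2$ beads.
3. Pair all stubs uniformly at random.
4. Accept if the network is simple and connected and no new edge lies in a triangle. Otherwise repeat step 3.

We call a pairing that passes the test in step 4 *admissible*. Define

$$\Phi(z)=(k-1)\theta_0z+2\theta_1z^2+\theta_2z^3,\tag{4}$$

$$\Psi(q)=(k-1)\theta_0q+2\theta_1q^2+\theta_2q^2\big[1-(1-q)^{k-1}\big].\tag{5}$$

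On $[0,1]$ both functions increase from $0$ to a value above $1$. Let $\xi$ and $q_c$ be the roots of $\Phi(\xi)=1$ and $\Psi(q_c)=1$.

**Theorem.** *Let $G$ be uniformly distributed on $\mathcal G$.*

**(a)** *There is $\delta=\delta(k)>0$ such that*

$$\ln|\mathcal G|=\frac k2\Big(1-\frac{k+1}{k+3}\,c\Big)N\ln N+\sigma N+O(N^{1-\delta}),\tag{6}$$

*where*

$$\sigma=-1+\frac s2\ln\frac se-\sum_{i=0}^2x_i\ln\frac{b_ix_i}e,\qquad(b_0,b_1,b_2)=(k!,\ 6,\ 2(k-1)!),\tag{7}$$

*and $0\ln0=0$.*

**(b)** *Whp all modules of $G$ have bounded size, and the standard modules have densities $x_i+o(1)$. The other modules cover $o(N)$ nodes.*

**(c)** *Whp $G$ has diameter $O(\ln N)$ and average path length*

$$l=(1+o(1))\frac{\ln N}{\ln(1/\xi)}.\tag{8}$$

**(d)** *Occupy each node independently with a fixed probability $q$, and evaluate $q_c$ at the limit of $c$. Whp the largest occupied component has order $N$ nodes if $q>q_c$, and $o(N)$ nodes if $q<q_c$.*

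**(e)** *The algorithm returns a member of $\mathcal G$ in expected time $O(N)$. Its output has entropy $\ln|\mathcal G|-O(N^{1-\delta})$ and satisfies* (b)–(d).

The coefficient of $N\ln N$ in Eq. (6) is smaller than that in Eq. (1) by $2kc/[(k+1)(k+3)]$. Thus $\mathcal G$ is a superexponentially small part of the ensemble of Ref. [10], and its structure cannot be inferred from the typical structure found there.

The proof starts from an exact count. A *module type* is an unlabelled connected graph $F$ with degrees at most $k$ in which every edge lies in a triangle. Let it have $v$ nodes, $m$ edges, $t$ triangles and $h=kv-2m$ stubs. A *profile* $\mathbf n=(n_F)$ lists the number of modules of each type, subject to $\sum vn_F=N$ and $\sum tn_F=T$. We write $\mathbf n^*$ for the profile in step 1.

Put $S=\sum hn_F$ and $b_F=|\mathrm{Aut}\,F|\prod_{u\in F}(k-d_F(u))!$. The modules can be placed on the labelled nodes in $N!/\prod_F(n_F!\,|\mathrm{Aut}\,F|^{n_F})$ ways. Every member of $\mathcal G$ with these modules comes from an admissible pairing, which is unique up to permuting the stubs at each node. The number of members with profile $\mathbf n$ is therefore

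$$Z(\mathbf n)=\pi(\mathbf n)W(\mathbf n),\qquad W(\mathbf n)=N!\,(S-1)!!\prod_F\frac1{n_F!\,b_F^{\,n_F}},\tag{9}$$

where $\pi(\mathbf n)$ is the probability that a uniform pairing is admissible. Given its modules, $G$ is a uniform pairing conditioned on admissibility.

Given constants $L$, $a>0$ and $0<\varepsilon<1/4$, call a profile *tame* if:

- every module has fewer than $L$ nodes and at least one stub;
- at most $N^{1/2-\varepsilon}$ modules have exactly one stub;
- at least $aN$ modules are single nodes.

**Lemma 1.** *There are constants $\pi_0>0$ and $C$ such that, uniformly over tame profiles, $\pi(\mathbf n)\ge\pi_0$ for large $N$, and a uniform pairing gives a connected network of diameter above $C\ln N$ with probability $o(1)$.*

This lemma is proved in Section 3.2, independently of Section 3.1.

## 3. Properties of the network

We study in turn the arrangement of the triangles, connectedness, and the average path length.

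### 3.1 Clustering and entropy

Assume first that $k\ge4$. The type $K_{k+1}$ cannot occur in $G$, so we discard it. Every other type except the single node and the bead is called a *defect*. Define the cost of a type by

$$w(F)=m-v+1-\beta t,\qquad\beta=\frac{3(k+1)}{(k-1)(k+3)}.$$

The value of $\beta$ makes the cost of a bead zero, like that of a single node. Since $h=kv-2m$,

$$w(F)=\frac{k-2}2\,v-\beta t+1-\frac h2.\tag{10}$$

The key step is to show that every defect has a cost proportional to its size. Let $\tau_f$ be the number of triangles containing the edge $f$, and put

$$\rho(F)=\sum_{f}\frac{\tau_f}{\tau_f+2}.$$

This sum, and the random ordering used in Lemma 3, come from Ref. [10]. There each term is bounded below by $\tau_f/(k+1)$, which is sharp for isolated cliques. We need a stronger bound, which fails edge by edge but holds node by node.

**Lemma 2.** *There is $0<\delta\le1/2$, depending only on $k$, such that every defect has $\rho(F)\ge\beta t+\delta v$.*

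*Proof.* Put $\kappa=3/\beta=k+1-4/(k+1)$ and $g(\tau)=\kappa\tau/(\tau+2)-\tau$. Let $\Gamma(u)$ be the sum of $g(\tau_f)$ over the edges at the node $u$. Since $\sum_f\tau_f=3t$,

$$\sum_u\Gamma(u)=2\kappa(\rho-\beta t).$$

For fixed $k$, $\Gamma(u)$ has finitely many possible values, so it suffices to show that $\Gamma(u)>0$.

We have $1\le\tau_f\le k-1$, and

$$g(k-1)=-\frac{4(k-1)}{(k+1)^2},\qquad g(k-2)=\frac{(k-2)(k-3)}{k(k+1)}=:\gamma,\qquad g(k-3)=\frac{2(k-3)}{k+1}.$$

The function $g$ is concave, and $g(1)=(k-3)(k+2)/[3(k+1)]\ge\gamma$. Hence $g\ge\gamma>0$ on $[1,k-2]$. This settles the case in which no edge at $u$ has $\tau_f=k-1$.

Otherwise $u$ has degree $k$. Let $U$ consist of $u$ and its neighbors. If $u'\in U\setminus\{u\}$ is nonadjacent to $i$ other nodes of $U$, then $\tau_{uu'}=k-1-i$. Let $j$ be the number of nodes with $i\ge1$. The value $j=1$ is impossible, and $j=0$ gives $F=K_{k+1}$.

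If $j=2$, then $U$ induces a bead. Its $k-1$ inner nodes have no neighbors outside $U$, and each end has at most one. An edge leaving $U$ would thus lie in no triangle. Hence $F=B$, which is not a defect.

If $j=3$, one of the three nodes has $i=2$, so

$$\Gamma(u)\ge(k-3)g(k-1)+2\gamma+g(k-3)=\frac{4(k-1)(k-3)}{k(k+1)^2}>0.$$

If $j\ge4$, then

$$\Gamma(u)\ge(k-4)g(k-1)+4\gamma=\frac4{k+1}\Big[\frac{(k-2)(k-3)}k-\frac{(k-1)(k-4)}{k+1}\Big]>0,$$

because $(k-2)(k-3)=(k-1)(k-4)+2$. ∎

**Lemma 3.** *For every $v\le N$, the defects with $v$ nodes satisfy*

$$\sum_{F:\,v(F)=v}N^{-w(F)}\le(CN^{-\delta})^v.$$

*Proof.* Order the nodes of $F$. Call an edge *closing* if some common neighbor of its endpoints precedes both of them. In a uniformly random order, $f$ is closing with probability $\tau_f/(\tau_f+2)$. Choose an order with at least $\rho(F)$ closing edges, and let $F_0$ consist of all nodes and the remaining edges.

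Add the closing edges to $F_0$ in the order of their earlier endpoints. Each one then joins two nodes that already have a common neighbor. Hence $F_0$ is connected. By Lemma 2, its cycle rank $r=m(F_0)-v+1$ satisfies

$$0\le r\le m-v+1-\rho\le w(F)-\delta v.\tag{11}$$

For given $r\le kv/2$ there are at most $C^vv^r$ unlabelled graphs $F_0$. Indeed, there are at most $4^v$ spanning trees, $(k+1)^v$ ways to place the ends of the $r$ extra edges, and $(kv)^r$ ways to pair these ends.

Each $F_0$ comes from at most $C^v$ types $F$. To recover $F$, repeatedly take the first untested nonadjacent pair with a common neighbor, and add it if it is an edge of $F$. This recovers all closing edges. Every tested pair has a common neighbor in $F$, so $F$ is determined by at most $\binom k2v$ binary answers.

By Eq. (11), the required sum is at most $\sum_{r\le kv/2}C^vv^rN^{-r-\delta v}$. Since $v\le N$, the lemma follows. ∎

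**Lemma 4.** *A type with exactly one stub has $w(F)>1/2$.*

*Proof.* Join two copies of $F$ by their stubs. The result is connected and $k$-regular, and it has at least $2(k+1)$ nodes. It has a bridge, so it is not a ring of beads, and the inequality (2) is strict for it. Hence $t<vt_B/(k+1)$, that is, $\beta t<(k-2)v/2$. Now use Eq. (10) with $h=1$. ∎

*Proof of* (a) *and* (b) *for $k\ge4$.* Let $n_0$ and $n_B$ count the single nodes and beads of a profile, and let $D$ count the nodes in defects. Summing Eq. (10) over all modules gives

$$\frac S2-n_0-n_B=E+\sum_{\text{defects}}n_F\,[1-w(F)],\qquad E=\frac{k-2}2N-\beta T.\tag{12}$$

A profile is determined by its defects.

Set $L=\lceil(t_B+2)/\delta\rceil$. By Lemma 4 we can choose $0<\varepsilon<1/4$ so that the finitely many one-stub types with $v<L$ have $w\ge1/2+2\varepsilon$. Since $x_0$ and $x_2$ have positive limits, we can choose $a,\eta>0$ so that $D\le2\eta N$ implies $n_0,n_B\ge aN$. With these constants, $\mathbf n^*$ is tame.

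*Step 1: whp $D\le\eta N$.* Use $(S-1)!!\le(kN)^{S/2}$, and $1/n!\le e^NN^{-n}$ for $n=n_0,n_B$. Equations (9) and (12) give

$$Z(\mathbf n)\le C^NN!\,N^E\prod_{\text{defects}}\frac{N^{[1-w(F)]n_F}}{n_F!}.$$

On the other hand, Lemma 1 and Stirling's formula give $|\mathcal G|\ge Z(\mathbf n^*)\ge C^{-N}N!\,N^E$. For profiles with $D>\eta N$, insert the factor $N^{\delta(D-\eta N)/2}\ge1$ and sum freely over the $n_F$. This yields

$$P(D>\eta N)\le C^NN^{-\delta\eta N/2}\exp\Big(\sum_{\text{defects}}N^{1-w+\delta v/2}\Big).$$

The last sum is $o(N)$ by Lemma 3, so the probability tends to zero. From now on we consider only profiles with $D\le\eta N$. We also assume that every module has a stub, since otherwise $Z(\mathbf n)=0$.

*Step 2: replacing defects.* Let $\mathcal B$ be a set of defect types, and let $\mu$ be the restriction of $\mathbf n$ to $\mathcal B$. Suppose that these modules contain $V$ nodes and $T'$ triangles. Form a profile $\mathbf n'$ by removing them, adding $\lfloor T'/t_B\rfloor$ beads and $r=T'\bmod t_B$ copies of $K_3$, and adjusting the number of single nodes to restore $N$.

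In both profiles, $n_0$, $n_B$ and $S$ lie between $aN$ and $kN$, and each changes by $O(V)$. Their factorials in $W(\mathbf n)/W(\mathbf n')$ therefore contribute at most $C^V$ times $N$ raised to the difference of the left sides of Eq. (12). That difference is

$$\sum_{F\in\mathcal B}\mu_F[1-w(F)]-r[1-w(K_3)].$$

The factorial of the number of copies of $K_3$ in $\mathbf n'$ contributes at most a further $N^r$, and the factors $b_F$ contribute at most $C^V$. Since $w(K_3)<1$ and $r<t_B$,

$$W(\mathbf n)\le N^{t_B}\,W(\mathbf n')\prod_{F\in\mathcal B}\frac{\lambda_F^{\mu_F}}{\mu_F!},\qquad\lambda_F=C^{v}N^{1-w(F)}.\tag{13}$$

For fixed $\mu$, the map $\mathbf n\mapsto\mathbf n'$ is injective. If $\mathbf n'$ is tame, then $W(\mathbf n')\le Z(\mathbf n')/\pi_0$. Hence

$$P\big(D\le\eta N,\ \mathbf n|_{\mathcal B}=\mu,\ \mathbf n'\text{ tame}\big)\le\frac{N^{t_B}}{\pi_0}\prod_{F\in\mathcal B}\frac{\lambda_F^{\mu_F}}{\mu_F!}.\tag{14}$$

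After inserting a factor $e^{V-V_0}$, the sum of the right side over all $\mu$ with $V\ge V_0$ is at most

$$\frac{N^{t_B}}{\pi_0}\exp\Big(-V_0+\sum_{F\in\mathcal B}e^v\lambda_F\Big).\tag{15}$$

*Step 3: three choices of $\mathcal B$.* First let $\mathcal B$ contain all defects. Then $\mathbf n'=\mathbf n^*$, and $\sum e^v\lambda_F=O(N^{1-\delta})$ by Lemma 3. Equation (15) shows that whp $D\le N^{1-\delta/2}$. This gives the densities in (b). Step 1 and Eq. (13) also give

$$\pi_0W(\mathbf n^*)\le|\mathcal G|\le W(\mathbf n^*)\,e^{O(N^{1-\delta})}.$$

Stirling's formula for $W(\mathbf n^*)$ now yields Eq. (6). The coefficient of $N\ln N$ is $1+s/2-\sum x_i$, which equals the stated one by Eq. (3).

Next let $\mathcal B$ contain the defects with $v\ge L$ or $h=1$. Then $\mathbf n'$ is tame and $\sum e^v\lambda_F=O(N^{1/2-2\varepsilon})$. By Eq. (15), whp there are at most $N^{1/2-\varepsilon}$ one-stub modules.

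Finally let $\mathcal B$ contain only the defects with $v\ge L$. On the event just obtained, $\mathbf n'$ is tame. Lemma 3 gives $\sum\lambda_F=O(N^{1-\delta L})=O(N^{-t_B-1})$. The sum of Eq. (14) over $\mu\ne0$ is therefore $O(1/N)$, so whp no such module occurs. This proves (b), and shows that the profile of $G$ is whp tame. ∎

*Proof of* (a) *and* (b) *for $k=3$.* Two triangles that share a node must share an edge. By the cases $j=0,2$ in the proof of Lemma 2, the only module types are the three standard ones and $K_4$, and $K_4$ cannot occur.

A profile is thus given by $y=n_B/N$, with densities as in the second line of Eq. (3). Uniformly in $y$,

$$\ln W=(\tfrac32-c)N\ln N+f(y)N+O(\ln N),$$

where $f(y)$ is the expression for $\sigma$ in Eq. (7). Differentiating gives

$$f'=\ln\frac{sx_1^2}{4x_2x_0^2},\qquad f''=\frac2s-\frac4{x_0}-\frac4{x_1}-\frac1{x_2}\le-4,$$

where we used $s\ge2x_2$. On the interval where all $x_i$ are positive, $f'$ runs from $+\infty$ to $-\infty$. So $f$ has a unique maximum, at the value of $y$ specified after Eq. (3).

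Profiles near the maximum are tame. There are $O(N)$ profiles, and those at distance more than $N^{-1/3}$ from the maximum have $W\le W(\mathbf n^*)e^{-\Omega(N^{1/3})}$. Together with Lemma 1, this proves (b) and gives $\ln|\mathcal G|=\ln W(\mathbf n^*)+O(\ln N)$, which is (a). ∎

### 3.2 Connectedness

We now prove Lemma 1. Contract each module to a vertex. A uniform pairing then gives a configuration-model multigraph $M$ with degrees between $1$ and $kL$. Connectedness of such multigraphs was analyzed by Federico and van der Hofstad [13]. We give the argument because we also need to control the diameter and the short cycles.

Explore $M$ from one module. The unpaired stubs of discovered modules are *active*, and each step pairs the oldest active stub. A step is a *collision* if the partner is also active. Let $A_j$ be the number of active stubs after $j$ steps, and put $J=\lceil N^{3/5}\rceil$.

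During the first $2J$ steps, each step finds a new single node with conditional probability at least $a/2$, and this increases $A_j$. A decrease requires a collision or a one-stub module, which has conditional probability $o(1)$. The increments are bounded. By Azuma's inequality there is a constant $K$ such that, with probability $1-O(N^{-3})$, either the exploration ends before step $K\ln N$ or

$$A_j\ge aj/4\qquad\text{for all }K\ln N\le j\le J.\tag{16}$$

Call a component *small* if it has fewer than $K\ln N$ edges.

If one distance layer is completed at step $j$, the next takes at least $A_j/2$ steps. Under Eq. (16) the completion times grow geometrically, so the first $J$ steps stay within distance $O(\ln N)$.

Now explore from a second, undiscovered module. The same bounds hold until this exploration meets the first. Each of its steps hits an active stub of the first with probability at least $aJ/(4kN)$, so it makes $J$ steps without a hit with probability $e^{-\Omega(N^{1/5})}$. By a union bound over pairs, whp all modules outside small components lie in one component of diameter $O(\ln N)$. Since modules have bounded size, this proves the diameter statement.

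Consider the small components. In each of the first $K\ln N$ steps, a collision has probability $O(\ln N/N)$, and finding a one-stub module has probability $O(N^{-1/2-\varepsilon})$. An exploration can end only with one of these events. The expected number of one-stub modules in small components is therefore $O(N^{-2\varepsilon}\ln N)$. The expected number of small components with two or more collisions is $O(\ln^4N/N)$. Hence whp every small component has minimum degree at least two and at most one cycle, so it is an isolated cycle of two-stub modules.

Let $\nu=\sum h(h-1)n_F/S\le kL$, and let $\nu_2\le1-a$ be the fraction of stubs on two-stub modules. Pass to a subsequence on which both converge. We use the standard factorial-moment computation for pairings [14]. For fixed $R$, the numbers of cycles of lengths $j=1,2,3$ and of isolated cycles of lengths $j=4,\dots,R$ converge jointly to independent Poisson variables. Their means are $\nu^j/(2j)$ and $\nu_2^j/(2j)$, respectively. The expected number of longer isolated cycles is at most $\sum_{j>R}(1-a/2)^j$.

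Letting $R\to\infty$, we find that $M$ is connected and has no cycle of length at most three with probability at least

$$\exp\Big[-\sum_{j\le3}\frac{(kL)^j}{2j}-\sum_{j\ge4}\frac{(1-a)^j}{2j}\Big]-o(1).$$

Such a pairing is admissible, because a loop, multiple edge or triangle containing a new edge would give a cycle of length at most three in $M$. This proves Lemma 1. ∎

### 3.3 Average path length

By Section 3.1, it suffices to prove (c) and (d) for an arbitrary sequence of tame profiles with densities $x_i+o(1)$. We work with the unconditioned pairing. By Lemma 1, an event of probability $o(1)$ still has probability $o(1)$ after conditioning on admissibility. Here and in Section 4, the $\theta_i$ are taken at the limit of $c$.

Fix nodes $u,u'$ in different modules and a constant $0<\zeta<1/10$. We bound their distance by the usual path-counting and branching-process method for configuration models; see, for example, Ref. [15].

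*Lower bound.* Give each ordered pair of distinct stubs in a module a length $\ell$. Take $\ell=3$ in a bead, $\ell=2$ in a triangle when $k=3$, and $\ell=1$ otherwise. For fixed $z<\xi$, the sum of $z^\ell$ over all these pairs is $[\Phi(z)+o(1)]S$, and $\Phi(z)<1$.

Suppose that the pairing is admissible and that a path of length at most $R$ joins $u$ to $u'$. Start in the module of $u$ and repeatedly follow the last exit of the path from the current module. This gives a path of distinct modules ending in that of $u'$.

Each intermediate module uses at least $\ell$ edges of the original path, counting the edge by which it is entered. For a bead this holds because its two ends are not adjacent. The lengths therefore sum to at most $R$. For $R=O(\ln N)$, the expected number of such module paths is at most

$$z^{-R}\sum_{j\le R}(kL)^2\frac{\big([\Phi(z)+o(1)]S\big)^j}{(S-2R-1)^{j+1}}=O\Big(\frac{z^{-R}}N\Big).$$

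This tends to zero for $R=(1-\zeta)\ln N/\ln(1/z)$, and $z$ can be taken arbitrarily close to $\xi$.

*Upper bound.* Fix a small $\eta>0$, and now let $z\in(0,1)$ solve $(1-\eta)\Phi(z)=1$. Consider a branching process whose root has label $0$. An individual with label $r$ has

- $k-1$ children with label $r+1$, with probability $(1-\eta)\theta_0$;
- two children with label $r+2$, with probability $(1-\eta)\theta_1$;
- one child with label $r+3$, with probability $(1-\eta)\theta_2$;
- no children, with probability $\eta$.

Its extinction probability $p_\eta$ tends to zero with $\eta$. By induction, the expected number of individuals with label $r$ is at most $z^{-r}$.

Put $R=\lceil(1/2+\zeta)\ln N/\ln(1/z)\rceil$, and let only individuals with labels below $R$ reproduce. Call the others *final*. By Markov's inequality, whp there are fewer than $N^{1/2+2\zeta}/2$ individuals in all.

Classify waiting individuals by their label minus the current time. This gives a three-type Galton–Watson process with bounded offspring. Its mean matrix is primitive, since $\theta_0,\theta_2>0$, and has leading eigenvalue $1/z$. By the Kesten–Stigum theorem [16], the population at time $R$ multiplied by $z^R$ converges almost surely to a limit that is positive on survival. So there are at least $N^{1/2+\zeta/2}$ final individuals with probability at least $1-p_\eta-o(1)$.

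Embed two independent copies of the process in the pairing, rooted at a stub of the module of $u$ and a stub of the module of $u'$. Pair the stubs of individuals in order of increasing label, for at most $N^{1/2+2\zeta}$ steps. The partner lies in an untouched standard module of the $i$th kind with conditional probability $\theta_i+o(1)$. By thinning we obtain exactly the offspring law above, the children being the other stubs of that module. A stub with label $r$ is then within distance $r+L$ of the corresponding node $u$ or $u'$.

If the partner belongs to another individual, call that individual and its descendants *lost*, and continue their evolution independently outside the network. A given individual is hit in this way with conditional probability $O(N^{-1/2+2\zeta})$. Summing over its label, the expected number of lost final individuals is

$$O\big(Rz^{-R}N^{-1/2+2\zeta}\big)=N^{3\zeta+o(1)}=o(N^{1/2}).$$

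With probability at least $1-2p_\eta-o(1)$, each copy therefore retains $N^{1/2+\zeta/2}/2$ unpaired final stubs. The rest of the pairing is uniform, and it joins these two sets with probability $1-e^{-\Omega(N^\zeta)}$. The distance from $u$ to $u'$ is then at most $2R+2L+5$. Finally, let $\eta$ and $\zeta$ tend to zero, so that $z\to\xi$.

*Proof of* (c). The two bounds are uniform in $u,u'$, and only $O(N)$ pairs share a module. By Markov's inequality, whp all but $o(N^2)$ pairs are at distance $(1+o(1))\ln N/\ln(1/\xi)$. By Lemma 1, whp the other pairs are at distance $O(\ln N)$. Averaging gives Eq. (8). ∎

## 4. Percolation

We use Janson's device of detaching stubs from removed nodes [17], together with the following form of the Molloy–Reed criterion [18, Theorem 2.3]. Consider a configuration multigraph with bounded degrees whose degree distribution converges to that of a variable $H$ with $P(H=1)>0$. If $\langle H(H-1)\rangle>\langle H\rangle$, whp it has a component of linear size. Otherwise whp all its components have sublinear size.

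*Proof of* (d). Let $0<q<1$, and choose the occupied nodes before pairing the stubs. Contract each occupied component inside a module to one vertex carrying all its stubs. Turn each stub of an empty node into a separate vertex of degree one.

The pairing now gives a configuration multigraph with bounded degrees. Its components that contain occupied nodes correspond to the occupied components of the network, and their sizes agree up to constant factors. Its other components are single edges. By the law of large numbers, its degree distribution converges in probability, with a positive fraction of vertices of degree one.

The ratio $\langle H(H-1)\rangle/\langle H\rangle$ is the mean number of other stubs joined to a given stub inside its module. This mean is $(k-1)q$ for a single node and $2q^2$ for a triangle when $k=3$. For a bead, both ends and at least one inner node must be occupied, which gives $q^2[1-(1-q)^{k-1}]$. The other modules contribute $o(1)$. The ratio is therefore $\Psi(q)$, and the criterion proves (d). ∎

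For bond percolation, keep each edge inside a module with probability $q$, and detach each stub with probability $1-\sqrt q$. The same proof shows that the threshold is the root of

$$q\big[(k-1)\theta_0+2\theta_1(q+q^2-q^3)+\theta_2R_k(q)\big]=1,\tag{17}$$

where $R_k(q)$ is the probability that the two ends of a bead are joined inside it.

*Proof of* (e). The profile $\mathbf n^*$ is tame and has densities $x_i+o(1)$, so (b) holds and the proofs of (c) and (d) apply to it. By Lemma 1, the expected number of rounds is at most $1/\pi_0$, and each round takes time $O(N)$. The output is uniform on $Z(\mathbf n^*)$ networks, and Section 3.1 showed that $\ln Z(\mathbf n^*)=\ln|\mathcal G|-O(N^{1-\delta})$. ∎

Jeong, Jang and Yu observed numerically that clustering raises the thresholds of their model [2]. For the uniform connected ensemble this can be proved.

**Corollary.** *As $c$ increases from $0$ to $c_{\max}$, the number $\xi$ and the site and bond thresholds all increase strictly from $1/(k-1)$ to $1$.*

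*Proof.* For $k\ge4$,

$$\theta_2=\frac{2c}{k(k+1)(c_{\max}-c)+2c}.$$

For $k=3$, put $\omega=\theta_1/\theta_0$. The equation defining $y$ gives $\theta_2=\omega^2/2$, and then

$$c=\frac{2\omega+3\omega^2+2\omega^3}{2+6\omega+5\omega^2+3\omega^3},\qquad0<\omega<\sqrt2.$$

The derivative has numerator $4+12\omega+20\omega^2+12\omega^3+\omega^4>0$. In both cases, then, $\theta_2$ increases strictly from $0$ to $1$, and $\theta_1/\theta_0$ does not decrease.

Each of the three equations has the form $\theta_0f_0+\theta_1f_1+\theta_2f_2=1$, where the $f_i$ are increasing, $f_1<f_0$ and $f_2<1$ on $(0,1)$. At the root, the weighted average of $f_0$ and $f_1$ must exceed $1$. Increasing $c$ therefore lowers the left side at that point and moves the root up. The limits follow by setting $\theta_0=1$ and $\theta_2=1$. ∎

For example, $k=4$ and $c=0.6$ give $\theta_2=3/8$ and $15\xi+3\xi^3=8$. Almost every connected 4-regular network with this clustering thus has $l\approx1.47\ln N$ and $q_c\approx0.49$. The values without clustering are $0.91\ln N$ and $1/3$.

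## 5. Conclusion

We proved that connectedness and a prescribed clustering coefficient are enough to make a random regular network a small world, for every $0<c<c_{\max}$. Connectedness changes the carriers of the triangles from isolated cliques to beads, together with single triangles when $k=3$. This structure determines the entropy, the average path length and both percolation thresholds. It also gives an expected linear-time generator that covers the whole range.

The results hold for fixed $k$ as $N\to\infty$. The exponent $\delta$ is small, and we make no claim about accuracy at moderate sizes. Heterogeneous degree sequences, and the crossover to the ring when $c_{\max}-c$ vanishes with $N$, are not treated here.
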